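\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\odd}{odd}
\newcommand{\LPrel}{\textup{(LP)}}
\newcommand{\optlp}{\mathrm{opt}_{\mathrm{LP}}}
\newcommand{\optp}{\mathrm{opt}_{\mathrm{path}}}
\newenvironment{restate}[1]%
  {\begin{trivlist}\item[\hskip\labelsep\bfseries #1 (restated).]\itshape}%
  {\end{trivlist}}

\begin{document}
\title{Multi-Path TSP and Ordered TSP\\ Have Integrality Gap Above $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Integrality Gap Above $3/2$}
\institute{}
\maketitle

\begin{abstract}
Multi-Path TSP asks for shortest paths between $k$ prescribed pairs of points
that jointly visit a whole metric space. Ordered TSP asks for a shortest tour
on which $k$ prescribed points appear in a given order. Recent algorithms for
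both problems round a multicommodity version of the Held--Karp relaxation, and
Alimi and Ruderer [arXiv 2026] bounded its integrality gap by $1.8833$ and
$1.7910$, respectively. The natural target for this line of work is the ratio
$3/2$ of Christofides and Serdyukov.

We prove that no rounding algorithm reaches this target relative to the
relaxation. For both problems the integrality gap is at least
$1+\frac2e-\frac23e^{-3/2}>1.587$, even in unweighted graphs of maximum degree
three, and even for the stronger relaxation that has a variable for every path.
The lower bounds available before were $3/2$ for Multi-Path TSP and $4/3$ for
Ordered TSP, inherited from Path TSP and TSP. In particular, prescribing an
order strictly increases the integrality gap of TSP.

The instances combine a covering obstruction with a parity obstruction. The
fractional solution spreads random paths over a cubic graph of large girth.
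Every integral selection of these paths misses a $1/e$ fraction of the edges,
and the missed edges have odd degree at almost two thirds of the vertices. The
same instances show that the factor $1+1/e$, which known algorithms pay
before parity correction, is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{Multi-Path TSP} consists of a finite metric $(V,c)$ and
pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices, called \emph{terminals}. A
solution has one $s_i$--$t_i$ path for each $i$, every vertex must lie on some
path, and the total cost is to be minimized. In \emph{Ordered TSP} the terminals
form a sequence $d_1,\dots,d_k$, and a solution is a Hamiltonian cycle that meets
them in this order. This is the special case of Multi-Path TSP with the pairs
$(d_i,d_{i+1})$, where $d_{k+1}=d_1$. A metric is \emph{graphic} if it is the
distance function of a connected unweighted graph.

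For TSP, the algorithm of Christofides and Serdyukov~\cite{Christofides,Serdyukov}
has ratio $\frac32$ relative to the Held--Karp relaxation~\cite{SW,Wolsey}, and
Karlin, Klein and Oveis Gharan~\cite{KKO} showed that the integrality gap is
slightly smaller. For a constant number of pairs, Multi-Path TSP reduces to TSP
with an arbitrarily small loss~\cite{TV,TVZ}. For unbounded $k$, the ratios long
stood at about $\frac52$ for Ordered TSP~\cite{BHKK,BMS} and $3$ for Multi-Path
TSP. Progress came from a relaxation that describes the path of each pair by its
own variables. With it, Armbruster, Mnich and N\"agele~\cite{AMN} and B\"ohm,
Friggstad, M\"omke and Spoerhase~\cite{BFMS} reached $\frac32+\frac1e$ for Ordered
TSP, and \cite{BFMS} reached $1+2e^{-1/2}$ for Multi-Path TSP. After improvements
for graphic metrics~\cite{ADMPV,DLPV} and for multiple depots~\cite{ZLX}, Alimi and
Ruderer~\cite{AR} obtained the LP-relative ratios $1+\frac{e}{2(e-1)}<1.7910$ and
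$\frac{5e-2}{3e-2}<1.8833$.

How far can this approach go? The only lower bounds on the integrality gap that
we know of come from special cases: $\frac43$ for Ordered TSP from TSP, and
$\frac32$ for Multi-Path TSP from a single pair (see~\cite{TV}). Both leave room
for a rounding algorithm with ratio $\frac32$. We rule this out.

\subsection{Our results}

We write $\OPT$ for the optimum cost and $\Delta=\sum_ic(s_i,t_i)$. Let $\optlp$ be
the value of the relaxation \LPrel{} of~\cite{AR,AMN}, and let $\optp$ be the
value of the \emph{path relaxation}, which chooses a probability distribution over
actual paths for each pair. Section~\ref{sec:prelim} defines both; they satisfy
$\optlp\le\optp\le\OPT$. Put
\[
 \gamma=\frac2e-\frac23\,e^{-3/2}>0.587 .
\]

\begin{theorem}\label{thm:gap}
For every $\varepsilon>0$, there are instances of Ordered TSP and of Multi-Path
TSP, in the metric of an unweighted graph of maximum degree three, with
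\[
 \OPT\ge(1+\gamma-\varepsilon)\,\optp
 \qquad\text{and}\qquad \Delta\ge(1-\varepsilon)\,\optp .
\]
\end{theorem}

\noindent Together with the upper bounds of~\cite{AR}, this gives the following.

\begin{corollary}\label{cor:gap}
The integrality gap of \LPrel{} lies between $1.587$ and $1.7910$ for Ordered
TSP, and between $1.587$ and $1.8833$ for Multi-Path TSP. The same intervals
hold for graphic metrics.
\end{corollary}

\noindent Thus the gap for Ordered TSP is strictly larger than the Held--Karp gap
for TSP. The lower bound also holds for the flow relaxation of~\cite{BFMS}. It
survives the addition of any inequalities that are valid for the paths of a single
pair, since the path relaxation implies all of them.

The second inequality of Theorem~\ref{thm:gap} says that the fractional solution
essentially uses shortest paths. Alimi and Ruderer~\cite{AR} prove
$\OPT\le2\,\optlp-(1-\frac2e)\Delta$, which tends to $(1+\frac2e)\optlp$ in this
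regime. Their bound corrects parities simply by doubling edges.
Theorem~\ref{thm:gap} shows that no method can save more than
$\frac23e^{-3/2}<0.149$ over it.

The algorithms of~\cite{AR,AMN,BFMS} first join each pair by a path and connect the
remaining vertices to these paths. Independent sampling achieves this at expected
cost at most $(1+\frac1e)\optlp$~\cite{AMN,BFMS}. No correlated choice of the
paths has a better guarantee.

\begin{theorem}\label{thm:conn}
The instances of Theorem~\ref{thm:gap} can be chosen with the following additional
property. If $Q_i$ is an $s_i$--$t_i$ path for every $i$, and an edge set $K$ connects
every vertex to one of these paths, then
\[
 \sum\nolimits_ic(Q_i)+c(K)\;\ge\;\Bigl(1+\frac1e-\varepsilon\Bigr)\optp .
\]
\end{theorem}

\noindent We do not determine the exact gaps in Corollary~\ref{cor:gap}. Our
theorems are statements about relaxations, and they do not exclude a
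$\frac32$-approximation that is analyzed against a stronger lower bound.

\subsection{Overview of the techniques}\label{sec:overview}

Start with a cubic graph $\Gamma$ of large girth with $m$ edges, and subdivide
the edges so finely that visiting all vertices amounts to covering all edges. Each
pair receives many random \emph{routes} through $\Gamma$. The number of pairs
is such that, if every pair splits its unit evenly among its routes, a typical
edge carries about one unit. The relaxation then has value about $m$, measured in
edges of $\Gamma$. An integral solution will have to pay for one route per pair,
again about $m$, and in addition for the edges that these routes miss.

\paragraph{Missed edges have odd degree.} A vertex of degree three admits three
turns, one for each pair of its edges. Under a random choice of routes, the
numbers of routes taking these turns are nearly independent Poisson variables of
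mean $\frac12$. If no turn is taken, three edges are missed. If exactly one of the
turns is taken, one edge is missed. Otherwise no edge is missed. So the missed
edges have odd degree with probability about
\[
 e^{-3/2}+3e^{-1}\bigl(1-e^{-1/2}\bigr)=\frac3e-2e^{-3/2}\approx0.657 .
\]
Covering them costs $m/e$. What a solution adds to the routes has even degrees, so
it needs at least half a further edge for each odd vertex. As $\Gamma$ has
$\frac23m$ vertices, the two costs add up to $\gamma m$.

\paragraph{From a random choice to every choice.} A route consists of many
independent short \emph{segments}, joined by private \emph{links}. A pair makes a
single decision that fixes all these segments at once. This makes the
concentration strong enough for a union bound over all choices of routes
(Section~\ref{sec:miss}).

\paragraph{Forcing the routes.} A solution is free to leave its routes, for
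instance by following links of other pairs. Every such detour turns out to be much
longer than the one segment that it bypasses. Hence a cheap solution contains
almost all segments of one route for almost every pair (Section~\ref{sec:rigid}).
We need no other information about the detours, because the parity argument
applies to everything that remains after these segments are removed
(Section~\ref{sec:gap}).

\paragraph{What is standard and what is new.} The loss of a $1/e$ fraction is
familiar from maximum coverage~\cite{Feige}. Random constructions with few short
cycles were used by Andrews and Zhang~\cite{AZ} to force canonical paths in
undirected routing. Parity correction for edge covering goes back to the
postman problem~\cite{EJ}, and three long paths meeting at a common place
underlie the usual $\frac43$ example for TSP. The local picture of the missed edges
resembles the vacant set of random interlacements~\cite{Sznitman,Teixeira}, though we
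use no result about that model. What is new is a construction in which the covering
loss and the parity loss add up on the same edges. Neither a covering loss of
$\frac1e$ nor a postman loss of $\frac13$ reaches $\frac12$ alone.

\section{Preliminaries}\label{sec:prelim}

For a walk or an edge multiset $M$, we let $|M|$ be its number of edges, counted
with multiplicity, and $\odd(M)$ its set of odd-degree vertices. We write
$a^+=\max\{a,0\}$, and $\delta(A)$ for the set of edges leaving a vertex set $A$.

\paragraph{The two problems in common form.} Let $c$ be the metric of a connected
unweighted graph $G$. A \emph{walk system} consists of one $s_i$--$t_i$ walk in $G$
for each $i$, such that the walks together visit all vertices. For Ordered TSP we
take $(s_i,t_i)=(d_i,d_{i+1})$. In both problems $\OPT$ is the least total length
of a walk system: one direction replaces metric edges by shortest paths, and the
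other shortcuts repeated visits.

\paragraph{The relaxations.} Both are defined on the complete graph with costs $c$.
The relaxation \LPrel{} has nonnegative variables $x^i_e$ and $y^i_v$ for each pair
$i$. It minimizes $\sum_ic(x^i)$ subject to
\[
\begin{array}{r@{\;}l@{\qquad}l}
 x^i(\delta(\{v\}))&=2y^i_v & (v\in V),\\
 x^i(\delta(A))&\ge1 & (s_i\in A\subseteq V\setminus\{t_i\}),\\
 x^i(\delta(A))&\ge2y^i_v & (v\in A\subseteq V\setminus\{s_i,t_i\}),
\end{array}
\]
where $y^i$ is $\frac12$ at $s_i$ and $t_i$ and zero at all other terminals, and
$\sum_iy^i_v=1$ for each non-terminal $v$.

The \emph{path relaxation} has a variable $z_{i,P}\ge0$ for each $i$ and each
$s_i$--$t_i$ path $P$ without inner terminals. It minimizes $\sum z_{i,P}\,c(P)$
subject to $\sum_Pz_{i,P}=1$ for each $i$, and $\sum_i\sum_{P\ni v}z_{i,P}=1$ for each
non-terminal $v$. Averaging incidence vectors with the weights $z$ gives a solution
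of \LPrel{} of the same cost. Orienting the paths gives a solution of the
flow relaxation of~\cite{BFMS}. We bound $\optp$ by the next lemma, whose proof is
in Appendix~\ref{app:lp}.

\newcommand{\LemFrac}{Let $W_i$ be a random $s_i$--$t_i$ walk in $G$ with finitely many
possible values, for each $i$, and let $y_v=\sum_i\Prob[W_i\text{ visits }v]$. Then
\[
 \optp\;\le\;\sum\nolimits_i\E|W_i|+2\sum\nolimits_{v}(1-y_v)^+ .
\]}
\begin{lemma}\label{lem:frac}
\LemFrac
\end{lemma}

\paragraph{Two tools.} Connected cubic graphs of arbitrarily large girth
exist~\cite{ES}. We also use McDiarmid's inequality~\cite{McDiarmid}: if $f$ is a
function of $r$ independent random variables, and altering one variable changes $f$
by at most $b$, then $\Prob[f\le\E f-u]\le\exp(-2u^2/(rb^2))$ for all $u>0$.

\section{The instances}\label{sec:inst}

Fix an integer $t\ge20$; all relative errors will be $O(1/t)$. Set
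\[
 D=t^2,\qquad \ell=t^3,\qquad R=t^4 .
\]
Each pair will have $D$ routes, each with $R$ segments of $\ell$ edges. Fix a
connected cubic graph $\Gamma_0$ of girth at least $2R$. Let $\Gamma$ be the disjoint
union of $h$ \emph{copies} of $\Gamma_0$, where $h$ is a large multiple of $R\ell$.
Let $\Gamma$ have $n$ vertices and $m=\frac32n$ edges, and put
\[
 k=\frac{m}{R\ell}.
\]
Until the end of Section~\ref{sec:rigid}, limits and $O(\cdot)$ refer to
$h\to\infty$ with $t$ and $\Gamma_0$ fixed.

\paragraph{Segments, links and routes.} A \emph{slot} is a triple
$\sigma=(i,a,j)\in[k]\times[D]\times[R]$. For each slot, independently, draw a
\emph{segment} $S_\sigma$ uniformly among the directed paths with $\ell$ edges in
$\Gamma$. Since the girth exceeds $\ell$, this is a non-backtracking random walk
with a uniform first directed edge. At each position, its directed edge is uniform.

Add new vertices $d_1,\dots,d_k$, the terminals. For each $(i,a)$, add $R+1$ new
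edges, called \emph{links}: from $d_i$ to the start of $S_{i,a,1}$, from the end of
$S_{i,a,j}$ to the start of $S_{i,a,j+1}$ for $j<R$, and from the end of $S_{i,a,R}$ to
$d_{i+1}$. Loops and parallel edges are allowed. These links and segments form a
$d_i$--$d_{i+1}$ walk with $R\ell+R+1$ edges, the \emph{route} $(i,a)$. The total
number of segments is $kDR=m/t$. Hence
\begin{equation}\label{eq:few}
 \text{there are at most $2m/t$ links and at most $2m/t$ segment ends.}
\end{equation}

Delete every copy of $\Gamma_0$ that contains no segment. The remaining multigraph
$H$ is connected. For an integer $s\ge t$, let $G$ arise from $H$ by replacing each
edge, including each link, by a path with $s$ edges, its \emph{strand}. Our instance
is the metric of $G$ with the pairs $(d_i,d_{i+1})$. Appendix~\ref{app:degree}
reduces the maximum degree to three.

\paragraph{Three properties.} For an edge $e$ of $\Gamma$, let $y_e$ be the number of
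routes containing $e$, divided by $D$. The \emph{deficit} is
$\eta=\sum_{e\in E(\Gamma)}(1-y_e)^+$.

A \emph{choice} is a vector $\mathbf a\in[D]^k$. Its \emph{chosen segments} are the
$kR=m/\ell$ segments $S_{i,a_i,j}$. Let $U(\mathbf a)$ be the set of edges of $\Gamma$
that lie in no chosen segment, and let
\[
 \Phi(\mathbf a)=|U(\mathbf a)|+\tfrac12\,|\odd(U(\mathbf a))| .
\]
Both $\eta$ and $\Phi$ are computed in all of $\Gamma$, including the deleted copies.

Call pair $i$ \emph{rigid} if for every $d_i$--$d_{i+1}$ path $P$ in $H$ there is an
$a\in[D]$ such that at least $R-|P|/R$ of the segments $S_{i,a,1},\dots,S_{i,a,R}$
occur as edge-disjoint subpaths of $P$.

\begin{proposition}\label{prop:good}
For all sufficiently large $h$, the segments have an outcome in which
\begin{enumerate}
\item[(a)] $\eta\le4m/t$;
\item[(b)] every choice $\mathbf a$ satisfies $|U(\mathbf a)|\ge(\frac1e-\frac2t)m$ and
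$\Phi(\mathbf a)\ge(\gamma-\frac2t)m$;
\item[(c)] all but at most $k/t$ pairs are rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
For an edge $e$ of $\Gamma$, the variable $Y=Dy_e$ is binomial with $kD$ trials and
success probability $1-(1-\ell/m)^R$. Its mean $\mu$ is at most $D$ and tends to $D$,
and its variance is at most $D$. Therefore
\[
 \E(1-y_e)^+\le\frac{(D-\mu)+\E|Y-\mu|}{D}\le\frac1t+o(1).
\]
By Markov's inequality, (a) holds with probability at least $\frac12$ for large $h$.
Lemmas~\ref{lem:all} and~\ref{lem:rigid} below show that (b) and (c) hold with
probability tending to one.\qed
\end{proof}

\section{What the routes miss}\label{sec:miss}

\begin{lemma}\label{lem:mean}
For large $h$, every fixed choice $\mathbf a$ satisfies
$\E|U(\mathbf a)|\ge(\frac1e-\frac1t)m$ and $\E\,\Phi(\mathbf a)\ge(\gamma-\frac1t)m$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\Gamma$. For $j\in\{1,2,3\}$, let $p_j$ be the probability that a
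random segment contains at least one of $j$ given edges at $v$. A segment visits $v$
at most once, and does so at each of its $\ell+1$ positions with probability $1/n$.
At an inner position it uses a uniform pair of edges at $v$, and at an end it uses a
uniform single edge. Thus
\[
 p_1=\frac{2\ell}{3n},\qquad p_2=\frac{\ell+1/3}{n},\qquad p_3=\frac{\ell+1}{n}.
\]
There are $m/\ell=3n/(2\ell)$ independent chosen segments. The probability that the
$j$ edges all belong to $U(\mathbf a)$ is therefore $q_j=(1-p_j)^{3n/(2\ell)}$, and
\[
 q_1\to e^{-1},\qquad q_2\to e^{-\frac32-\frac1{2\ell}},\qquad
 q_3\to e^{-\frac32-\frac3{2\ell}} .
\]
The first limit gives the bound on $\E|U(\mathbf a)|=q_1m$.

For $x\in\{0,1,2,3\}$, the number $x-2\binom x2+4\binom x3$ is $1$ if $x$ is odd and $0$
otherwise. Taking for $x$ the degree of $v$ in $U(\mathbf a)$, we get
\[
 \Prob[v\in\odd(U(\mathbf a))]=3q_1-6q_2+4q_3 .
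\]
Since $e^{-3/(2\ell)}\ge1-\frac3{2\ell}$ and $6e^{-3/2}<2$, the limit of this probability
is at least $\frac3e-2e^{-3/2}-\frac2\ell$. With $n/2=m/3$, it follows that
\[
 \lim\frac{\E\,\Phi(\mathbf a)}m\;\ge\;\frac1e+\frac13\Bigl(\frac3e-2e^{-3/2}-\frac2\ell\Bigr)
 \;=\;\gamma-\frac2{3\ell}\;>\;\gamma-\frac1t .
\]
None of these expectations depends on $\mathbf a$.\qed
\end{proof}

\begin{lemma}\label{lem:all}
Property~(b) of Proposition~\ref{prop:good} holds with probability tending to one.
\end{lemma}

\begin{proof}
Fix $\mathbf a$. Replacing one chosen segment changes $|U(\mathbf a)|$ by at most $\ell$.
It changes degrees in $U(\mathbf a)$ only at the at most $2(\ell+1)$ vertices of the old
and the new segment. So both $|U(\mathbf a)|$ and $\Phi(\mathbf a)$ change by at most
$3\ell$. By McDiarmid's inequality, each falls short of its mean by $m/t$ or more
with probability at most
\[
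 \exp\Bigl(-\frac{2(m/t)^2}{(m/\ell)\cdot9\ell^2}\Bigr)=\exp\Bigl(-\frac29\,kt^2\Bigr),
\]
where we used $m/\ell=kt^4$. There are $D^k=\exp(2k\ln t)$ choices, and
$\ln t<t^2/9$. As $k\to\infty$, the union bound and Lemma~\ref{lem:mean} finish the
proof.\qed
\end{proof}

\section{Short paths follow the routes}\label{sec:rigid}

We record how the routes meet in an auxiliary simple graph. Let $B_0$ have the
terminals and the slots as nodes. For each route $(i,a)$ it contains the path
\[
 d_i,\ (i,a,1),\ \dots,\ (i,a,R),\ d_{i+1},
\]
whose edges we identify with the links of that route. The $D$ paths of pair $i$ form
\emph{bundle}~$i$. A cycle of $B_0$ either lies in one bundle and has $2R+2$ edges,
or passes through all $k$ terminals.

Obtain $B$ from $B_0$ by adding a node for each of the $h$ copies, and an
\emph{attachment edge} from each slot $\sigma$ to the copy containing $S_\sigma$. These
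copies are independent and uniform. Put $g=5R^2$ and assume $k>g$. Call pair $i$
\emph{safe} if no cycle of $B$ that has at most $g$ edges and uses an attachment edge
comes within distance $g$ of $d_i$.

\begin{lemma}\label{lem:safe}
Every safe pair is rigid.
\end{lemma}

\begin{proof}
Let $i$ be safe and let $P$ be a $d_i$--$d_{i+1}$ path in $H$. We may assume
$|P|<R^2$, since otherwise rigidity asks for nothing.

\emph{Finding the route.} Project $P$ to $B$ by traversing its links in the same order
and direction. Between two consecutive links, $P$ either passes through a terminal
or stays within one copy. In the first case the two links meet in $B_0$. In the
second case they end and begin at slots attached to that copy; if these slots differ,
we insert their two attachment edges. This gives a $d_i$--$d_{i+1}$ walk in $B$ with
at most $3|P|$ edges. Erasing closed subwalks leaves a path $P'$, whose edges occur in
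the walk in the same order and direction.

Suppose that $P'$ is not contained in bundle $i$. Then it has a subpath between two
distinct nodes of the bundle with no edge and no inner node in the bundle. Close it
by a path with at most $R+1$ edges inside the bundle. The resulting cycle has at most
$3R^2+R+1\le g<k$ edges, some in bundle $i$ and some not. It is therefore not a cycle
of $B_0$, so it uses an attachment edge. This contradicts safety.

Hence $P'$ is the path of some route $(i,a)$, and $P$ traverses the $R+1$ links of this
route in order and in the forward direction. For $j\in[R]$, let $P_j$ be the part of
$P$ between the $j$th and the $(j+1)$st of these links. The paths $P_j$ are
edge-disjoint, and $P_j$ leads from the start to the end of $S_{i,a,j}$.

\emph{Detours are long.} We claim that $|P_j|<R$ implies $P_j=S_{i,a,j}$. Suppose first
that $|P_j|<R$ and that $P_j$ contains a link. Project $P_j$ as above, beginning and
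ending at the slot $(i,a,j)$. We get a closed walk in $B$ with at most $3|P_j|+2\le3R$
edges, which uses at least one link and no link twice. The edges that it uses an odd
number of times form a nonempty subgraph with even degrees, and so contain a cycle.
This cycle has at most $3R$ edges and lies within distance $4R$ of $d_i$, so by safety
it is a cycle of $B_0$. But it has fewer than $R$ links, which is impossible.

Thus a path $P_j$ with $|P_j|<R$ stays inside the copy of $S_{i,a,j}$. If it differed
from $S_{i,a,j}$, their union would contain a cycle with fewer than $R+\ell\le2R$ edges,
contrary to the girth of $\Gamma_0$. This proves the claim. It follows that
$P_j\ne S_{i,a,j}$ for at most $|P|/R$ indices $j$.\qed
\end{proof}

\begin{lemma}\label{lem:rigid}
Property~(c) of Proposition~\ref{prop:good} holds with probability tending to one.
\end{lemma}

\begin{proof}
If pair $i$ is not safe, take an offending cycle together with a shortest path from
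$d_i$ to it. This is a connected subgraph $F$ of $B$ with at most $2g$ edges. It contains
$d_i$ and exactly one cycle, and the cycle passes through a copy node. Let $F$ have $b$
copy nodes, and let their removal leave $p$ components. These components are trees.
Contracting them gives a connected multigraph with $p+b$ nodes and exactly one cycle,
so $F$ has exactly $p+b$ attachment edges.

The graph $B_0$ is fixed, has $O(h)$ nodes, and has maximum degree $2D$. One of the $p$
components contains $d_i$. For given $p$ and $b$ there are thus $O(h^{p-1}h^b)$ candidates
for $F$. Each is present in $B$ with probability at most $h^{-(p+b)}$. As $p$ and $b$ are
bounded, pair $i$ fails to be safe with probability $O(1/h)$. Markov's inequality and
Lemma~\ref{lem:safe} give the statement.\qed
\end{proof}

\section{The integrality gap}\label{sec:gap}

From now on, fix $h$ and an outcome as in Proposition~\ref{prop:good}.

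\begin{lemma}[Fractional cost]\label{lem:upper}
$\optp\le(1+\frac{13}t)\,sm+2n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:frac}, letting $W_i$ be the subdivision of a uniformly random route
of pair $i$. These walks have total length $sk(R\ell+R+1)\le(1+\frac1t)sm$. An inner
vertex $v$ of the strand of an edge $e$ of $\Gamma$ has $y_v=y_e$, so these vertices
contribute at most $s\eta\le4sm/t$ to $\sum_v(1-y_v)^+$. The inner vertices of link
strands contribute at most $2sm/t$ by~\eqref{eq:few}. The vertices of $\Gamma$ contribute
at most $n$, and the terminals contribute nothing.\qed
\end{proof}

For the lower bounds we first extract the routes that a solution pays for.

\begin{lemma}\label{lem:paid}
Let $W_i$ be a $d_i$--$d_{i+1}$ walk in $G$ for each $i$, with $\sum_i|W_i|\le2sm$. Then
there are a choice $\mathbf a$ and a subfamily of its chosen segments whose subdivisions
form, as a multiset union $Q$, a submultiset of $W_1\uplus\dots\uplus W_k$ with
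$|Q|\ge(1-\frac3t)\,sm$.
\end{lemma}

\begin{proof}
Each $W_i$ contains a $d_i$--$d_{i+1}$ path. Inner vertices of strands have degree two,
so this path is the subdivision of a path $P_i$ in $H$, and $\sum_i|P_i|\le2m$. For a
rigid pair, take the index $a_i$ and the segments that rigidity provides for $P_i$. For
any other pair, take an arbitrary $a_i$ and no segment. By
Proposition~\ref{prop:good}(c), we take at least $(1-\frac1t)kR-2m/R$ segments. Each
contributes $s\ell$ edges to $Q$, and $kR\ell=m$ and $\ell/R=1/t$.\qed
\end{proof}

\begin{lemma}[Integral cost]\label{lem:lower}
\begin{enumerate}
\item[(a)] $\Delta\ge(1-\frac3t)\,sm$.
\item[(b)] Let $W_i$ be $d_i$--$d_{i+1}$ walks and $K$ an edge multiset in $G$, such that in
their union every vertex is connected to a terminal. Then
$\sum_i|W_i|+|K|\ge(1+\frac1e-\frac{10}t)\,sm$.
\item[(c)] Every walk system has total length at least $(1+\gamma-\frac{13}t)\,sm$.
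\end{enumerate}
\end{lemma}

\begin{proof}
In each part we may assume that the quantity to be bounded is at most $2sm$. Part~(a) is
then Lemma~\ref{lem:paid} for shortest paths.

\emph{Covering the missed edges.} For (b), take $\mathbf a$ and $Q$ from
Lemma~\ref{lem:paid}, and let $M$ be the multiset that remains of
$W_1\uplus\dots\uplus W_k\uplus K$ after removing $Q$. Let $U$ consist of the edges of
$U(\mathbf a)$ that lie in $H$. Every edge $e$ of a deleted copy has $y_e=0$, so the deleted
copies have at most $\eta$ edges and $\frac23\eta$ vertices. Proposition~\ref{prop:good} gives
\begin{equation}\label{eq:U}
 |U|\ge\Bigl(\frac1e-\frac6t\Bigr)m,\qquad
 |U|+\tfrac12|\odd(U)|\ge\Phi(\mathbf a)-\tfrac43\eta\ge\Bigl(\gamma-\frac8t\Bigr)m .
\end{equation}
The strand of an edge $e\in U$ shares no edge with $Q$. If two of its edges were absent
from $M$, the vertices between them would not be connected to a terminal. Hence
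\begin{equation}\label{eq:strand}
 \text{$M$ contains all but at most one edge of the strand of each $e\in U$.}
\end{equation}
So $|M|\ge(s-1)|U|\ge(\frac1e-\frac7t)sm$, using $s\ge t$. Adding $|Q|$ proves (b).

\emph{Correcting their parity.} A walk system satisfies the hypothesis of (b) with
$K=\emptyset$, and we keep the notation above. The walks have even total degree at every
non-terminal, and removing $Q$ changes parities only at segment ends. So $M$ has even
degree at each vertex that is neither a terminal nor a segment end. In particular, all
edges of one strand have multiplicities of the same parity in $M$. Let $Z$ be the set of
edges of $\Gamma$ that lie in $H$ and for which this parity is odd.

The strand of an edge in $Z$ carries at least $s$ edges of $M$. By~\eqref{eq:strand}, the
strand of an edge in $U\setminus Z$ carries at least $2(s-1)$. With the symmetric
difference $J=U\mathbin{\triangle}Z$, this gives
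\[
 |M|\;\ge\;(s-1)\bigl(|Z|+2|U\setminus Z|\bigr)\;=\;(s-1)\bigl(|U|+|J|\bigr).
\]
Let $v\in\odd(U)$ be a vertex that is not the end of any segment. No link is incident
to $v$, and $v$ has even degree in $M$. Hence $v$ has even degree in $Z$, and so odd degree
in $J$. By~\eqref{eq:few}, there are at least $|\odd(U)|-2m/t$ such vertices, and therefore
$|J|\ge\frac12|\odd(U)|-m/t$. Now~\eqref{eq:U} yields
\[
 |M|\;\ge\;(s-1)\Bigl(\gamma-\frac9t\Bigr)m\;\ge\;\Bigl(\gamma-\frac{10}t\Bigr)sm .
\]
Adding $|Q|\ge(1-\frac3t)sm$ proves (c).\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:gap} and~\ref{thm:conn}]
For sufficiently large $s$, Lemma~\ref{lem:upper} gives $\optp\le(1+\frac{14}t)sm$.
Parts (c) and (a) of Lemma~\ref{lem:lower} then give
\[
 \frac{\OPT}{\optp}\ge\frac{1+\gamma-13/t}{1+14/t},\qquad
 \frac{\Delta}{\optp}\ge\frac{1-3/t}{1+14/t}.
\]
Given $Q_1,\dots,Q_k$ and $K$ as in Theorem~\ref{thm:conn}, replace each of their edges by a
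shortest path in $G$. Part~(b) shows that their total cost, divided by $\optp$, is at least
$(1+\frac1e-\frac{10}t)/(1+\frac{14}t)$. Taking $t$ large in terms of $\varepsilon$ proves all
three inequalities for both problems. By Appendix~\ref{app:degree}, the same bounds hold in a
graph of maximum degree three.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPV}
Alimi, M., Dahlmeier, N., M\"omke, T., Pabst, P., Vargas Koch, L.: Approximating graphic
multi-path TSP and graphic ordered TSP. In: SOSA 2026, pp. 524--537 (2026)

\bibitem{AR}
Alimi, M., Ruderer, M.: Improved approximation algorithms for multi-path TSP and ordered TSP.
arXiv:2611.29809 (2026)

\bibitem{AZ}
Andrews, M., Zhang, L.: Logarithmic hardness of the undirected edge-disjoint paths problem.
J. ACM 53(5), 745--761 (2006)

\bibitem{AMN}
Armbruster, S., Mnich, M., N\"agele, M.: A $(3/2+1/e)$-approximation algorithm for ordered TSP.
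In: APPROX/RANDOM 2024, LIPIcs 317, 1:1--1:18 (2024)

\bibitem{BHKK}
B\"ockenhauer, H.-J., Hromkovi\v{c}, J., Kneis, J., Kupke, J.: On the approximation hardness of
some generalizations of TSP. In: SWAT 2006, LNCS 4059, pp. 184--195 (2006)

\bibitem{BMS}
B\"ockenhauer, H.-J., M\"omke, T., Steinov\'a, M.: Improved approximations for TSP with simple
precedence constraints. J. Discrete Algorithms 21, 32--40 (2013)

\bibitem{BFMS}
B\"ohm, M., Friggstad, Z., M\"omke, T., Spoerhase, J.: Approximating traveling salesman problems
using a bridge lemma. In: SODA 2025, pp. 1166--1177 (2025)

\bibitem{Christofides}
Christofides, N.: Worst-case analysis of a new heuristic for the travelling salesman problem.
Report 388, GSIA, Carnegie-Mellon University (1976)

\bibitem{DLPV}
Dahlmeier, N., Luqu\'e, R., Pabst, P., Vargas Koch, L.: Approximation algorithms for graphic
multi-depot TSP and graphic multi-path TSP. arXiv:2610.16893 (2026)

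\bibitem{EJ}
Edmonds, J., Johnson, E.L.: Matching, Euler tours and the Chinese postman.
Math. Program. 5, 88--124 (1973)

\bibitem{ES}
Erd\H{o}s, P., Sachs, H.: Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12, 251--257 (1963)

\bibitem{Feige}
Feige, U.: A threshold of $\ln n$ for approximating set cover. J. ACM 45(4), 634--652 (1998)

\bibitem{KKO}
Karlin, A.R., Klein, N., Oveis Gharan, S.: A (slightly) improved bound on the integrality gap of
the subtour LP for TSP. In: FOCS 2022, pp. 832--843 (2022)

\bibitem{McDiarmid}
McDiarmid, C.: On the method of bounded differences. In: Surveys in Combinatorics,
pp. 148--188. Cambridge University Press (1989)

\bibitem{Serdyukov}
Serdyukov, A.I.: On some extremal walks in graphs (in Russian). Upravlyaemye Sistemy 17,
76--79 (1978)

\bibitem{SW}
Shmoys, D.B., Williamson, D.P.: Analyzing the Held--Karp TSP bound: a monotonicity property with
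application. Inf. Process. Lett. 35(6), 281--285 (1990)

\bibitem{Sznitman}
Sznitman, A.-S.: Vacant set of random interlacements and percolation.
Ann. of Math. 171(3), 2039--2087 (2010)

\bibitem{Teixeira}
Teixeira, A.: Interlacement percolation on transient weighted graphs.
Electron. J. Probab. 14 (2009)

\bibitem{TV}
Traub, V., Vygen, J.: Approximation Algorithms for Traveling Salesman Problems.
Cambridge University Press (2025)

\bibitem{TVZ}
Traub, V., Vygen, J., Zenklusen, R.: Reducing path TSP to TSP. SIAM J. Comput. 51(3) (2022).
arXiv:1907.10376

\bibitem{Wolsey}
Wolsey, L.A.: Heuristic analysis, linear programming and branch and bound.
Math. Program. Study 13, 121--134 (1980)

\bibitem{ZLX}
Zhao, J., Liu, Y., Xiao, M.: A $(1+1/\sqrt2)$-approximation for the multiple-depot traveling
salesman problem. arXiv:2609.19537 (2026)

\end{thebibliography}

\appendix

\section{The relaxation: proof of Lemma~\ref{lem:frac}}\label{app:lp}

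\begin{restate}{Lemma~\ref{lem:frac}}
\LemFrac
\end{restate}

\begin{proof}
View the distributions as one weighted collection of walks, with total weight one for each
pair. We may split a walk into two identical walks that share its weight. Every terminal
has $y_v\ge1$. Since $G$ is connected, as long as some vertex has value below one, there is
an edge $wu$ with $y_w\ge1>y_u$. The walks that visit $w$ but not $u$ have total weight at
least $y_w-y_u\ge1-y_u$. Insert the detour $w,u,w$ into such walks of total weight exactly
$1-y_u$. This costs $2(1-y_u)$, raises $y_u$ to one, and changes no other value. Repeat until
$y_v\ge1$ for all $v$.

Now pass to the metric. In each walk, skip all inner occurrences of terminals and all
repeated occurrences of non-terminals. For each non-terminal $v$ with $y_v>1$, skip $v$ in
paths of total weight $y_v-1$. By the triangle inequality the cost does not increase, and
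the result is feasible for the path relaxation.\qed
\end{proof}

\section{Maximum degree three}\label{app:degree}

Obtain $G'$ from $G$ by replacing each vertex of degree $d\ge4$ by a path on $d$ vertices,
each of which receives one of the incident strand ends. Then $G'$ has maximum degree three.
For Ordered TSP, let the new $d_i$ be any vertex of the path that replaces $d_i$. For
Multi-Path TSP, let $t_{i-1}$ and $s_i$ be two different vertices of that path, with indices
modulo $k$, so that all $2k$ terminals are distinct.

Contracting the new paths maps $G'$ to $G$. It maps walks between the new terminals to
$d_i$--$d_{i+1}$ walks, preserves coverage and connectivity, and does not increase lengths.
So all three bounds of Lemma~\ref{lem:lower} hold in $G'$.

Conversely, each route extends to a walk in $G'$ that traverses the same strands and crosses
the new paths where necessary. The added length is bounded in terms of $H$ alone, and so is
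the number of vertices of $G'$ that are not inner vertices of strands. The proof of
Lemma~\ref{lem:upper} therefore gives $\optp\le(1+\frac{13}t)sm+C$ in $G'$, with $C$
independent of $s$. For large $s$ this is again at most $(1+\frac{14}t)sm$.

\section{The numerical constant}\label{app:constants}

From $2.718281<e<2.718282$ we get $\frac1e>0.367879$ and $e^3>20.0855$. Since
$0.223131^2\cdot20.0855>1$, also $e^{-3/2}<0.223131$. Hence
\[
 \gamma=\frac2e-\frac23\,e^{-3/2}>0.735758-0.148754>0.587 .
\]

\end{document}
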